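\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\I}{\mathcal I}
\DeclareMathOperator{\err}{err}

\title{The Exact Speed of Polarization over\\Torsion-Free and Compact Connected Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Haghighatshoar, Abbe and Telatar showed that the polar transform of an integer source leaves only a vanishing fraction of its outputs unpredictable, but obtained no rate. For channels on compact groups, Sriramu, Gavalakis, Kontoyiannis and Wagner observed that polarization appears to be slow. We determine the speed in both settings. For every integer source of finite entropy $I$, and every channel on the circle of finite symmetric capacity $I$ in bits, the fraction of the $2^n$ synthetic channels with information above a fixed positive threshold is $(\sqrt{8/\pi}\,I+o(1))/\sqrt n$. Their information, divided by $\sqrt n$, has a Rayleigh limit. On all countable torsion-free abelian groups and all compact connected metrizable abelian groups, the order is the same and the limit is a mixture of Rayleigh laws indexed by an integer dimension. Consequently, successive decoding of $N$ integer samples requires $(\sqrt{8/\pi}\,I+o(1))N/\sqrt{\log_2N}$ Hadamard measurements, and this number suffices. The proof carries Wang's half-bit entropy inequality to side information and to compact groups, and matches it against a random-walk upper bound. No moment or smoothness assumptions are needed.
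\end{abstract}

\section{Introduction}

Polarization converts independent copies of a source or channel into synthetic channels of extreme quality. Let $W=(X;Y)$ be a \emph{pair}, consisting of a random element $X$ of an abelian group $G$ and side information $Y$. From two independent copies of $W$, Ar\i kan's transform \cite{Arikan} forms
\[
W^-=(X_1+\sigma X_2;\,Y_1,Y_2),\qquad
W^+=(X_2;\,Y_1,Y_2,X_1+\sigma X_2).
\]
The sign $\sigma$ is fixed, with $\sigma=1$ customary for sources and $\sigma=-1$ for channels. Let $W_n$ be the pair reached after $n$ steps chosen by independent fair coins. We measure information in bits.

Over a prime field, the unpolarized fraction of the $N=2^n$ synthetic channels is bounded by a negative power of $N$ \cite{GX,HAU,GV}. Over $\Z$ or the circle $\T=\R/\Z$, one of the two extremes is missing. There is no uniform law on $\Z$, and a noiseless channel on $\T$ has infinite capacity. The total information is conserved, and it collects in a vanishing fraction of the channels. This fraction is the measurement rate of a compression scheme in the first case and the proportion of usable inputs in the second. The problem is to find how fast it vanishes.

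We solve this problem for two classes of groups, which are dual to each other. In the \emph{discrete case}, $G$ is countable and torsion-free, its dimension is its rank, and the information of a pair is $\I(W)=H(X\mid Y)$. In the \emph{compact case}, $G$ is compact, connected and metrizable, and its dimension is the rank of its character group. Here $\I(W)$ is the expected relative entropy of the law of $X$ given $Y$ with respect to Haar probability measure. For uniform $X$, this is the symmetric capacity $I(X;Y)$. Both $\Z^d$ and $\T^d$ have dimension $d$, and infinite dimension is allowed.

\subsection{Prior work}

Haghighatshoar, Abbe and Telatar introduced polarization over $\Z$ to construct deterministic sensing matrices \cite{HAT12}. Using an entropy inequality for integer sums, developed further in \cite{HAT14}, they proved that only $o(N)$ Hadamard coefficients have conditional entropy above a fixed threshold. Their argument rests on martingale convergence and gives no rate. Yuan et al.\ proved polarization of the error probability for a class of real sources and applied it to lossless analog compression \cite{Yuan}. Fisher information enters their analysis, as it does ours.

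Sriramu, Gavalakis, Kontoyiannis and Wagner recently studied polarization on compact groups \cite{SGKW}, using entropy-jump inequalities from \cite{GKSW}. They note that the constant in one such inequality is at most $3\times10^{-5}$, leave open whether sharper estimates exist, and observe that polarization in the continuous setting seems to be slow. We know of no earlier determination of the order of decay in either setting.

Our starting point is the sharp entropy bound for discrete sums. Tao proved that adding two independent, identically distributed variables of large entropy in a torsion-free group gains $1/2-o(1)$ bits \cite{Tao}. With side information, the two summands have different conditional laws, so a bound for unequal laws is required. Gavalakis, Goh and Kontoyiannis obtained the constant $1/8$ for these \cite{GGK}, and Wang obtained $1/2$ \cite{Wang}. Wang separates a component suited to the rearrangement inequality of Madiman, Wang and Woo \cite{MWW} and applies the continuous entropy power inequality to it. The entropy gained on the remainder pays for the separation. We use this method in both classes of groups.

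\subsection{Our results}

\begin{theorem}\label{thm:main}
Let $W$ be a pair in the discrete or compact case, on a group of dimension $d\le\infty$, with $0<\I(W)<\infty$. There are numbers $\kappa_1,\kappa_2,\ldots\ge0$, with $\kappa_j=0$ for $j>d$ and $\sum_jj\kappa_j=\I(W)$, such that for all $\delta>0$ and $x\ge0$,
\begin{equation}\label{eq:main}
\lim_{n\to\infty}\sqrt n\;\Prob\bigl(\I(W_n)>\delta+x\sqrt n\bigr)
=\sqrt{\frac8\pi}\,\sum_{j\ge1}\kappa_j\,e^{-2x^2/j^2}.
\end{equation}
In particular, on $\Z$ and on $\T$,
\begin{equation}\label{eq:main-one}
\Prob\bigl(\I(W_n)>\delta+x\sqrt n\bigr)\sim\I(W)\sqrt{\frac8{\pi n}}\;e^{-2x^2}.
\end{equation}
\end{theorem}

Put $\kappa(W)=\sum_j\kappa_j$. This number is positive and lies between $\I(W)/d$ and $\I(W)$. Thus the surviving fraction has order $(\log N)^{-1/2}$ for every pair in the theorem. In dimension one, its leading term depends on the pair only through $\I(W)$.

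The theorem also determines the cost of the sensing scheme of \cite{HAT12}. Let $\mathsf H_N$ be the $n$th Kronecker power of $\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$, applied to a vector of $N$ independent copies of a discrete real variable $X$. A \emph{successive decoder} passes through the resulting coefficients in order. It reads those that were measured and guesses each of the others from the preceding ones. Let $m_N(\eta)$ be the least number of measured rows for which some successive decoder recovers the whole vector with probability at least $1-\eta$.

\begin{corollary}\label{cor:hadamard}
If $X$ is integer-valued and $0<H(X)<\infty$, then for every $0<\eta<1$,
\[
m_N(\eta)\sim\sqrt{\frac8\pi}\;\frac{H(X)\,N}{\sqrt{\log_2N}}.
\]
The same holds for $\eta=1/N$. For a general discrete real variable, the factor $H(X)$ is replaced by $\kappa(W)$, where $W$ is $X$ without side information on the group generated by its support.
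\end{corollary}

The input to these results is a bound on the jump $\Delta(W)=|\I(W^-)-\I(W)|$. Write $h_2$ for the binary entropy function.

\begin{theorem}\label{thm:jump}
Let $I=\I(W)<\infty$. In the discrete case, $\Delta(W)\ge c\min\{1,I\}$ for an absolute constant $c>0$, and for $I>3$,
\begin{equation}\label{eq:jump-discrete}
\Delta(W)\ge\frac12-\frac2I-\frac12h_2\left(\frac3{2I}\right).
\end{equation}
In the compact case, $\Delta(W)\ge\min\{I/3,1/10\}$ and
\begin{equation}\label{eq:jump-compact}
\Delta(W)\ge\frac12-2\log_2\left(1+2^{1-I/2}\right).
\end{equation}
\end{theorem}

The discrete half is obtained by averaging the arguments of \cite{Wang} and a result of Green, Manners and Tao \cite{GMT} over the side information. The compact half supplies sharper estimates of the kind sought in \cite{SGKW}, uniformly over connected groups. Wrapped Gaussians of small variance on $\T$ show that its limiting value $1/2$ cannot be increased.

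\subsection{Technique overview}

The process $M_n=\I(W_n)$ is a nonnegative martingale. Let $S_n$ be the number of its upward steps minus the number of its downward steps. An upward step doubles the conditional variance in the discrete case and the Fisher information in the compact case. A downward step at least halves the same quantity. After an approximation that makes it finite, each coordinate of $W_n$ therefore carries at most $\max\{S_n,0\}/2+O(1)$ bits. In the other direction, Theorem~\ref{thm:jump} says that each coordinate carrying much information contributes almost half a bit to the jump. The proof depends on the agreement of these two constants.

To compare them on the rare surviving paths, we weight each path by its information. This is the size-biasing method used by Lyons, Pemantle and Peres for branching processes \cite{LPP}. The upper bound makes the weighted measure absolutely continuous with respect to a mixture of random walks conditioned to stay above a level. Under these walks $M_n/S_n$ converges, and its limit $\theta$ is also a limit point of the jumps. If $\theta>0$, at least $\lceil2\theta\rceil$ coordinates must carry much information, which forces $2\theta$ to be an integer. The limit law of the conditioned walk then gives \eqref{eq:main}.

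Section~\ref{sec:jump} proves the jump inequalities, and Section~\ref{sec:walk} proves the upper bounds on $M_n$. Section~\ref{sec:limit} combines them, and Section~\ref{sec:hadamard} treats decoding. The facts about conditioned walks that we need are proved in Appendix~\ref{app:walk}.

\section{Preliminaries}\label{sec:prelim}

Side information takes values in a standard Borel space, and all pairs have finite information. A \emph{posterior} is a conditional law of $X$ given $Y=y$. In the compact case, $\mu$ is Haar probability measure, $f_y$ is the posterior density, and $D(f)=\int f\log_2f\,d\mu$. Thus $\I(W)=\E D(f_Y)$. Enlarging the side information can only lower $\I$ in the discrete case and only raise it in the compact case. We write $z_+=\max\{z,0\}$.

The chain rule gives $\I(W^-)+\I(W^+)=2\I(W)$. Put $(W^\uparrow,W^\downarrow)=(W^-,W^+)$ in the discrete case and $(W^\uparrow,W^\downarrow)=(W^+,W^-)$ in the compact case. Since convolution cannot lower $H$ or raise $D$,
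\[
\I(W^\uparrow)=\I(W)+\Delta(W),\qquad \I(W^\downarrow)=\I(W)-\Delta(W).
\]
We realize the process on $\Omega=\{1,-1\}^{\mathbb N}$ with independent uniform coordinates $\xi_1,\xi_2,\ldots$, where $\xi_n=1$ selects $\uparrow$ at step $n$. Put $S_n=\xi_1+\cdots+\xi_n$, $M_n=\I(W_n)$ and $\Delta_n=\Delta(W_n)$. Then
\begin{equation}\label{eq:martingale}
M_{n+1}=M_n+\xi_{n+1}\Delta_n.
\end{equation}
Equivalently, let $K=\left(\begin{smallmatrix}1&\sigma\\0&1\end{smallmatrix}\right)$ and $U=K^{\otimes n}(X_1,\ldots,X_N)^{\mathsf T}$. Up to relabeling the side information, the $N$ possible values of $W_n$ are
\begin{equation}\label{eq:matrix}
(U_i;\,U_1,\ldots,U_{i-1},Y_1,\ldots,Y_N),\qquad 1\le i\le N.
\end{equation}

For finitely supported laws $q,q'$ on $\Z^d$, define
\[
\partial(q,q')=H(q*q')-\frac{H(q)+H(q')}2\ge\frac{|H(q)-H(q')|}2.
\]
Call $q'$ \emph{paired} if its ordered probabilities $a_1\ge a_2\ge\cdots$ satisfy $a_{2j}=a_{2j+1}$ for all $j\ge1$. The central estimate of \cite[Section~3]{Wang} is
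\begin{equation}\label{eq:wang}
\partial(q,q')\ge\frac12-\frac{\log_2e}2\|q\|_\infty\qquad\text{when $q'$ is paired.}
\end{equation}
We recall the argument. A homomorphism that is injective on the supports of $q$, $q'$ and $q*q'$ reduces the claim to $\Z$. By \cite{MWW}, moving the ordered probabilities of each law to $0,1,-1,2,-2,\ldots$ does not increase $H(q*q')$ when $q'$ is paired. After this move $q$ is unimodal, so $s=q*q'$ and its unit shift $s'$ satisfy $d_{\mathrm{TV}}(s,s')\le\|q\|_\infty$. Now add an independent uniform variable on $[0,1]$ to each summand. The summands acquire differential entropies $H(q)$ and $H(q')$. By the mixture bound of \cite{Melbourne}, their sum has differential entropy
\[
\int_0^1H\bigl(ts+(1-t)s'\bigr)\,dt\le H(s)+d_{\mathrm{TV}}(s,s')\int_0^1h_2(t)\,dt.
\]
The last integral is $(\log_2e)/2$. Hence \eqref{eq:wang} follows from the entropy power inequality \cite{Stam}, in the form
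\begin{equation}\label{eq:epi}
h(A+B)\ge\frac{h(A)+h(B)}2+\frac12
\end{equation}
for independent real variables $A,B$.

In the compact case we use the rearrangement inequality of Christ and Iliopoulou \cite{CI}. For measurable subsets $A,B,C$ of a compact connected abelian group, it states that
\[
\int_C1_A*1_B\le\int_{C^\star}1_{A^\star}*1_{B^\star},
\]
where $A^\star$ is the centered arc in $\T$ of length $\mu(A)$. Let $f,g$ be bounded densities, with symmetric decreasing rearrangements $f^\star,g^\star$ on $\T$. Integrating over their level sets and taking $C=\{f*g>t\}$ gives $\int(f*g-t)_+\le\int(f^\star*g^\star-t)_+$ for all $t\ge0$. Both convolutions have integral one, so the comparison extends to continuous convex functions. In particular,
\begin{equation}\label{eq:rearrange}
D(f*g)\le D(f^\star*g^\star).
\end{equation}

Two more results handle small information. By \cite[Proposition~1.3]{GMT}, if the entropic Ruzsa distance of two finitely supported variables is at most an absolute constant $\varepsilon_0>0$, then both are within $12$ times that distance of the uniform law on a finite subgroup. The only finite subgroup of $\Z^d$ is $\{0\}$, so
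\begin{equation}\label{eq:gmt}
\partial(q,q')\ge\min\{\varepsilon_0,H(q)/24\}.
\end{equation}
Finally, a Markov kernel multiplies relative entropy by at most the largest total variation distance between two of its rows \cite{DLM}. For convolution with $f$, that distance is at most $2d_{\mathrm{TV}}(f,1)$. Pinsker's inequality therefore gives
\begin{equation}\label{eq:contraction}
D(f*g)\le\sqrt{(2\ln2)D(f)}\;D(g).
\end{equation}

\section{The half-bit jump with side information}\label{sec:jump}

\subsection{Reduction to regular pairs}

A discrete pair is \emph{regular} if $G=\Z^d$ and $X$ takes finitely many values. A compact pair is \emph{regular} if $G=\T^d$ and the functions $\ln f_y$ are smooth, with the functions and their derivatives of each order bounded uniformly in $y$. Both transforms preserve regularity. On $\T^d$, write $W(t)=(X+B_t;Y)$, where $B$ is an independent standard Brownian motion. This pair is regular for every $t>0$.

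\begin{lemma}\label{lem:approx}
For every pair $W$ and every $\varepsilon>0$, there is a regular pair $W'$ of the same class and no larger dimension such that
\[
\I(W')\ge\I(W)-\varepsilon,\qquad \I(W'_n)\le\I(W_n)\quad\text{for all $n$ and all paths.}
\]
In particular, $|\Delta(W)-\Delta(W')|\le\varepsilon$.
\end{lemma}

\begin{proof}
In the discrete case, take a finite set $F\subset G$ containing zero. Put $Z=0$ if $X\in F$ and $Z=X$ otherwise. The pair $W'=(X-Z;Y,Z)$ is regular on the free abelian group generated by $F$. If $q_Y$ is the posterior of $X$, then
\[
\I(W')=\E\sum_{x\in F}q_Y(x)\log_2\frac{q_Y(F)}{q_Y(x)},
\]
which increases to $\I(W)$ as $F$ increases to $G$. The information of a descendant of $W'$ equals that of \eqref{eq:matrix} with $Z_1,\ldots,Z_N$ also revealed. This gives the pathwise inequality.

In the compact case, the character group is countable and torsion-free. Exhausting it by finitely generated subgroups gives surjective homomorphisms $\pi_k:G\to\T^{d_k}$ whose $\sigma$-fields increase to the Borel $\sigma$-field. Hence $\I(\pi_kX;Y)$ increases to $\I(W)$. For fixed $k$, lower semicontinuity and data processing show that $\I(\pi_kX+B_t;Y)$ increases to $\I(\pi_kX;Y)$ as $t\downarrow0$. Take $W'=(\pi_kX+B_t;Y)$ with $k$ large and $t$ small. In a descendant of $W'$, reveal all the Brownian variables and $U_1,\ldots,U_{i-1}$. This can only raise the information, and it produces that of \eqref{eq:matrix} with $\pi_kU_i$ in place of $U_i$. Data processing gives the pathwise inequality.

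In both cases the two children lose nonnegative amounts of information with sum at most $2\varepsilon$. The jump is half the difference between the children, which proves the last claim.
\end{proof}

For a regular pair, define $\Lambda(W)=\E|X-\E[X\mid Y]|^2$ in the discrete case. In the compact case, define $\Lambda(W)=\E|\rho|^2$, where $\rho=\nabla\ln f_Y(X)$ is the score. The next lemma collects the classical rules for variance and Fisher information, including Stam's inequality \cite{Stam}.

\begin{lemma}\label{lem:scale}
For a regular pair, $\Lambda(W^\uparrow)=2\Lambda(W)$ and $\Lambda(W^\downarrow)\le\Lambda(W)/2$.
\end{lemma}

\begin{proof}
In the discrete case, put $m_i=\E[X_i\mid Y_i]$. The errors $X_i-m_i$ are independent and centered, which gives the first identity. Given $V=X_1+\sigma X_2$ and $Y_1,Y_2$, estimate $X_2$ by $(m_2+\sigma(V-m_1))/2$. The error is $((X_2-m_2)-\sigma(X_1-m_1))/2$, whose second moment is $\Lambda(W)/2$.

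In the compact case, the scores $\rho_1,\rho_2$ of the two copies are independent and centered. The posterior of $W^+$ at $x$ is proportional to $f_{Y_1}(V-\sigma x)f_{Y_2}(x)$, so its score is $\rho_2-\sigma\rho_1$. Differentiating either factor of a convolution shows that the score of $W^-$ is $\E[(\rho_1+\sigma\rho_2)/2\mid V,Y_1,Y_2]$. Taking second moments proves both claims.
\end{proof}

\subsection{Torsion-free groups}

For a discrete pair, let $\err(W)$ be the least error probability in guessing $X$ from $Y$. The following conditional form of the large-atom argument in \cite{HAT14,Wang} will also be used for the decoding converse.

\begin{lemma}\label{lem:atom}
Every discrete pair satisfies $\Delta(W)\ge(1-\err(W))\,\I(W)-1$.
\end{lemma}

\begin{proof}
Put $I=\I(W)$, and let $E$ be the indicator that the best guess of $X_1$ from $Y_1$ is wrong. Condition on $E$ in addition to $Y_1,Y_2$. When $E=0$, the sum has conditional entropy $I$. When $E=1$, it has conditional entropy at least $H(X_1\mid Y_1,E=1)$. Since $H(X_1\mid Y_1,E=0)=0$,
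\[
\I(W^-)\ge(1-\err(W))I+H(X_1\mid Y_1,E)\ge(1-\err(W))I+I-1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:jump} in the discrete case]
By Lemma~\ref{lem:approx} and continuity of the bounds, we may assume that $W$ is regular. Let $q,q'$ be the posteriors of $X_1$ and $\sigma X_2$. They are independent random laws, and $\Delta(W)=\E\,\partial(q,q')$. Jensen's inequality gives
\[
\E|H(q)-I|\le\E|H(q)-H(q')|\le2\Delta(W).
\]
With $c_0=\min\{\varepsilon_0,1/24\}$, inequality \eqref{eq:gmt} now yields
\[
\Delta(W)\ge c_0\,\E\min\{1,H(q)\}\ge c_0\bigl(\min\{1,I\}-2\Delta(W)\bigr).
\]
This proves the first bound.

For \eqref{eq:jump-discrete}, we may assume $\Delta(W)\le1/2$. Lemma~\ref{lem:atom} then gives
\[
\alpha:=\E\|q\|_\infty=\E\|q'\|_\infty=1-\err(W)\le\frac3{2I}<\frac12.
\]
Let $a_1\ge a_2\ge\cdots$ be the probabilities of $q'$. As in \cite{Wang}, lower each $a_{2j}$ to $a_{2j+1}$. This writes $q'=(1-r)q'_0+rq'_1$ with $q'_0$ paired and
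\[
r=\sum_{j\ge1}(a_{2j}-a_{2j+1})\le a_2\le\|q'\|_\infty.
\]
Use concavity for $H(q*q')$ and the bound $H(q')\le(1-r)H(q'_0)+rH(q'_1)+h_2(r)$. Since $\partial(q,q'_1)\ge0$, inequality \eqref{eq:wang} gives
\[
\partial(q,q')\ge(1-r)\,\partial(q,q'_0)-\frac{h_2(r)}2
\ge\frac12-\frac r2-\frac{\log_2e}2\|q\|_\infty-\frac{h_2(r)}2.
\]
Take expectations. We have $\E r\le\alpha$ and $\E h_2(r)\le h_2(\alpha)$. The result follows because $\frac34(1+\log_2e)<2$.
\end{proof}

\subsection{Compact connected groups}

Here the useful component is the part of each posterior that occupies less than half the group. After rearrangement, two such components can be added without wrapping around the circle. The remainder has little information, and it destroys most of the information of any variable added to it.

\begin{proof}[Proof of Theorem~\ref{thm:jump} in the compact case]
Again assume that $W$ is regular. Let $E$ be the indicator of $f_Y(X)\le2$, put $w=\Prob(E=1)$, and let $I_j$ be the information of $W$ conditioned on $E=j$. Terms of weight zero are omitted below. Since $E$ is a function of $(X,Y)$,
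\[
\bar I:=(1-w)I_0+wI_1=I+H(E\mid Y)\le I+h_2(w).
\]
With $r=\Prob(E=1\mid Y)$, the posterior on $E=1$ is bounded by $2/r$. By concavity,
\[
wI_1\le\E\left[r\log_2\frac2r\right]\le w\log_2\frac2w\le w+h_2(w).
\]

On $E=0$, the posterior is supported on $\{f_Y>2\}$, which has measure less than $1/2$. Its rearrangement is therefore supported in $[-1/4,1/4]$. Two such rearrangements have the same convolution on $\T$ as on $\R$, and $D=-h$ for all three densities. By \eqref{eq:rearrange} and \eqref{eq:epi}, the information of $W^-$ conditioned on $E_1=E_2=0$ is at most $I_0-1/2$. On each of the other three branches it is at most $I_1$. Revealing $E_1,E_2$ thus gives
\[
\begin{aligned}
\I(W^-)&\le(1-w)^2\left(I_0-\frac12\right)+w(2-w)I_1\\
&=(1-w)\bar I+wI_1-\frac{(1-w)^2}2
\le I-\frac12+2h_2(w)-w(I-2).
\end{aligned}
\]
For real $b$, the maximum of $h_2(w)-bw$ is $\log_2(1+2^{-b})$. Taking $b=I/2-1$ proves \eqref{eq:jump-compact}.

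For the other bound, run the heat flow. Integration by parts gives de Bruijn's identity
\begin{equation}\label{eq:debruijn}
\frac{d}{dt}\I(W(t))=-\frac{\log_2e}2\Lambda(W(t)).
\end{equation}
The pairs $W(t)^-$ and $W^-(2t)$ have the same law. Lemma~\ref{lem:scale} therefore shows that
\[
\frac{d}{dt}\Delta(W(t))=(\log_2e)\left(\Lambda(W(t)^-)-\frac12\Lambda(W(t))\right)\le0.
\]
The heat kernel tends uniformly to $1$, so $\I(W(t))$ decreases continuously to zero. Choose $t\ge0$ with $\I(W(t))=u:=\min\{I,3/10\}$. Averaging \eqref{eq:contraction} over the two independent posteriors gives $\I(W(t)^-)\le u\sqrt{2u\ln2}\le2u/3$. Hence $\Delta(W)\ge\Delta(W(t))\ge u/3$.
\end{proof}

\section{Upper bounds for the information process}\label{sec:walk}

\subsection{A random-walk envelope}

For a regular pair with $X=(X^1,\ldots,X^d)$, define the \emph{coordinate pairs}
\[
W^{[k]}=(X^k;\,Y,X^1,\ldots,X^{k-1}),\qquad 1\le k\le d.
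\]
They are regular and one-dimensional, and they satisfy
\begin{equation}\label{eq:coordinates}
\I(W)=\sum_{k=1}^d\I(W^{[k]}),\qquad \Delta(W)\ge\sum_{k=1}^d\Delta(W^{[k]}).
\end{equation}
The identity is the chain rule. For the inequality, apply the chain rule to $W^-$ and note that $(W^{[k]})^-$ is obtained from $(W^-)^{[k]}$ by enlarging the side information. The discrete case is a conditional form of \cite[Proposition~1.4]{GMT}.

\begin{lemma}\label{lem:envelope}
For every regular pair $W$, there are a constant $C$ and a function $b:\Z\to[0,\infty)$ such that $b(z)\le z_+/2+C$, $b(z)\to0$ as $z\to-\infty$, and
\[
\I(W_n^{[k]})\le b(S_n)\qquad\text{for all $n$, all $k$ and all paths.}
\]
\end{lemma}

\begin{proof}
Put $\vartheta(t)=\sum_{j\in\Z}e^{-tj^2}\le1+\sqrt{\pi/t}$. We first show that every one-dimensional regular pair $V=(X;Y)$ satisfies
\begin{equation}\label{eq:theta}
\I(V)\le6t\Lambda(V)+\log_2\vartheta(t),\qquad t>0.
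\end{equation}
On $\Z$, let $\widehat X$ be an integer nearest to $\E[X\mid Y]$. Then $\E(X-\widehat X)^2\le4\Lambda(V)$ and $\I(V)\le H(X-\widehat X)$. Gibbs' inequality with the reference law $e^{-tj^2}/\vartheta(t)$ gives \eqref{eq:theta}, since $4\log_2e<6$.

On $\T$, put $u=t/(2\pi^2)$. The Fourier series of the heat kernel bounds every posterior of $V(u)$ by $\vartheta(t)$, so $\I(V(u))\le\log_2\vartheta(t)$. Fisher information does not increase under convolution. Thus \eqref{eq:debruijn} gives $\I(V)-\I(V(u))\le u\Lambda(V)$, which proves \eqref{eq:theta}.

Define $\Phi(\lambda)=\inf_{t>0}\{6t\lambda+\log_2(1+\sqrt{\pi/t})\}$. This function is nondecreasing, tends to zero with $\lambda$, and is at most $6+\log_2(1+\sqrt{\pi\lambda})$. Next, $\Lambda(W_n^{[k]})\le\Lambda(W_n)$. In the discrete case this holds because conditioning reduces variance. In the compact case, the score of the $k$th coordinate pair is a conditional expectation of the $k$th component of the full score. Finally, Lemma~\ref{lem:scale} gives $\Lambda(W_n)\le2^{S_n}\Lambda(W)$. We may therefore take $b(z)=\Phi(2^z\Lambda(W))$.
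\end{proof}

\subsection{A uniform survival bound}

The second estimate does not require regularity. It will show that channels with much less than $\sqrt n$ bits form a negligible part of the survivors. Put $\psi(x)=\sqrt{\min\{1,x\}}$.

\begin{lemma}\label{lem:uniform}
There is an absolute constant $C$ such that, for every pair and every $n\ge1$,
\[
\E\psi(M_n)\le C\left(\frac{M_0}{\sqrt n}+\frac1n\right).
\]
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:jump}, there is an absolute $c\in(0,1)$ with $c\min\{1,M_t\}\le\Delta_t\le M_t$. For a concave function $g$, the decrement
\[
g(x)-\frac{g(x+\Delta)+g(x-\Delta)}2
\]
is nonnegative and nondecreasing in $\Delta$. Suppose $\Delta\ge c\min\{1,x\}$. If $x\le1$, comparison of $\psi$ with the square root shows that its decrement is at least $c^2\psi(x)/8$. Put $\ell=1+\sqrt n$ and $\varphi(x)=\ell^2-(\ell-x)_+^2$. This function is concave, satisfies $0\le\varphi(x)\le4x\sqrt n$, and has decrement at least $c^2$ when $1\le x\le\sqrt n$.

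Take $g=\psi+\varphi$. Since $\Prob(M_t>\sqrt n)\le M_0/\sqrt n$, we obtain
\[
\E\psi(M_t)\le\frac8{c^2}\bigl(\E g(M_t)-\E g(M_{t+1})\bigr)+\frac{M_0}{\sqrt n}.
\]
The left side is nonincreasing in $t$ because $\psi$ is concave. Sum over $0\le t<n$ and use $g(M_0)\le1+4M_0\sqrt n$.
\end{proof}

\section{Size-biasing and the limit law}\label{sec:limit}

Let $\mathcal F_n$ be the $\sigma$-field generated by $\xi_1,\ldots,\xi_n$. Every nonnegative martingale defines a finite measure on $\Omega$ whose density on $\mathcal F_n$, with respect to $\Prob$, is its $n$th term. Let $Q$ be the measure defined by $M_n$. Its total mass is $\I(W)$.

For an integer $a\ge1$, let $\tau_a$ be the first time that $S_n=-a$, and put $\Omega_a=\{\tau_a=\infty\}$. Let $R_a$ be the measure defined by the martingale $(S_n+a)1\{\tau_a>n\}$. It is carried by $\Omega_a$, and $R_a/a$ is the law of the walk conditioned to stay above $-a$; see \cite{BD}. Under this law, $T_n=S_n+a$ moves from $z$ to $z\pm1$ with probability $(z\pm1)/(2z)$. It follows that any nonnegative $\Prob$-martingale, divided by $T_n$, is an $R_a$-supermartingale.

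Let $\Gamma$ have density $\sqrt{2/\pi}\,r^2e^{-r^2/2}$ on $(0,\infty)$. The following standard facts are proved in Appendix~\ref{app:walk}.

\begin{lemma}\label{lem:walk}
We have $T_n\to\infty$ and $\sum_nT_n^{-2}=\infty$, $R_a$-almost everywhere. Under any probability measure that is absolutely continuous with respect to $R_a$, the variable $S_n/\sqrt n$ converges in distribution to $\Gamma$.
\end{lemma}

The next lemma is where the sharp constant is used. Its conclusion recalls the integer ranks that arise in polarization for multiple-access channels \cite{AT}. Here the integer describes a growth rate on paths that have $\Prob$-measure zero.

\begin{lemma}\label{lem:integer}
Let $W$ be any pair on a group of dimension $d\le\infty$. Then $Q$ is carried by $\bigcup_a\Omega_a$, and its restriction to $\Omega_a$ is absolutely continuous with respect to $R_a$. Moreover, $Q$-almost everywhere, $S_n\to\infty$ and the limit
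\[
J=\lim_{n\to\infty}\frac{2M_n}{S_n}
\]
exists and is a positive integer not exceeding $d$.
\end{lemma}

\begin{proof}
Fix $a$, and put $Z_n=M_n/T_n$ on $\Omega_a$. This is the ratio of the $Q$-measure and the $R_a$-measure of the length-$n$ cylinder containing the path. Apply martingale convergence to the densities of both measures with respect to $Q+R_a$. It shows that $Z_n$ converges $R_a$-almost everywhere to the density $\theta$ of the absolutely continuous part of $Q$ with respect to $R_a$.

Suppose first that $W$ is regular. Lemma~\ref{lem:envelope} and \eqref{eq:coordinates} give $M_n\le d\,b(S_n)$. Hence
\[
Q(\tau_a<\infty)=\sum_n\E[M_n;\tau_a=n]\le d\,b(-a),
\]
which tends to zero as $a\to\infty$. Also $M_n\le BT_n$ on $\{\tau_a>n\}$ for some constant $B$. For $A\in\mathcal F_n$, it follows that
\[
Q(A\cap\Omega_a)\le\E[M_n;A,\tau_a>n]\le B\,R_a(A).
\]
This inequality extends to all Borel sets and proves absolute continuity.

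The process $L_n=B-Z_n$ is a bounded nonnegative $R_a$-submartingale. Therefore
\[
\int(Z_{n+1}-Z_n)^2\,dR_a\le\int(L_{n+1}^2-L_n^2)\,dR_a,
\]
and $\sum_n(Z_{n+1}-Z_n)^2$ is finite almost everywhere. On the other hand, \eqref{eq:martingale} gives
\[
Z_{n+1}-Z_n=\frac{\xi_{n+1}(\Delta_n-Z_n)}{T_{n+1}}.
\]
Since $\sum_nT_n^{-2}=\infty$, we conclude that
\begin{equation}\label{eq:limit-point}
\liminf_{n\to\infty}|\Delta_n-\theta|=0\qquad R_a\text{-almost everywhere.}
\end{equation}

Consider a path on which $S_n\to\infty$, $Z_n\to\theta>0$ and \eqref{eq:limit-point} holds. Put $j=\lceil2\theta\rceil$. The envelope gives $\theta\le d/2$, so $j\le d$. The $d$ numbers $\I(W_n^{[k]})$ have sum $(\theta+o(1))S_n$, and each is at most $S_n/2+C$ for large $n$. Their $j$th largest is therefore at least
\[
\frac1d\left(\theta-\frac{j-1}2+o(1)\right)S_n,
\]
which tends to infinity. Apply Theorem~\ref{thm:jump} to the $j$ coordinate pairs with the most information. By \eqref{eq:coordinates}, $\liminf_n\Delta_n\ge j/2$. Now \eqref{eq:limit-point} forces $\theta\ge j/2$, so $2\theta=j$.

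For general $W$, take $W'$ from Lemma~\ref{lem:approx}, with associated measure $Q'$. The pathwise inequality gives $Q'\le Q$, and $Q-Q'$ has mass at most $\varepsilon$. Thus $Q$ is a limit in total variation of measures for which the first two assertions hold, and it inherits them. On $\Omega_a$, its density $\theta$ is a limit in $L^1(R_a)$ of functions with values in the closed set $\frac12\Z\cap[0,d/2]$. So $\theta$ also takes values in this set. Finally, $Q=\theta R_a$ on $\Omega_a$, so the paths with $\theta=0$ have $Q$-measure zero. Since $T_n/S_n\to1$, we have $J=2\theta$ almost everywhere on $\Omega_a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Define $\kappa_j=Q(J=j)/j$. Then $\sum_jj\kappa_j=\I(W)$, and $\kappa_j=0$ for $j>d$. Apply Lemma~\ref{lem:walk} to the restriction of $Q$ to each set $\Omega_a\cap\{J=j\}$, on which $M_n/S_n\to j/2$. Letting $a\to\infty$ and summing over $j$ shows that the image of $Q$ under $M_n/\sqrt n$ converges weakly to
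\[
\nu=\sum_{j\ge1}j\kappa_j\,\mathcal L(j\Gamma/2),
\]
where $\mathcal L$ denotes the law. This measure has no atoms. For $x>0$, the function $u\mapsto1\{u>x\}/u$ is bounded and has one discontinuity. Consequently,
\begin{equation}\label{eq:positive-x}
\begin{aligned}
\sqrt n\,\Prob(M_n>x\sqrt n)
&=\int_{\{M_n>x\sqrt n\}}\frac{\sqrt n}{M_n}\,dQ\\
&\longrightarrow\sum_{j\ge1}2\kappa_j\sqrt{\frac2\pi}\int_{2x/j}^\infty re^{-r^2/2}\,dr
=\sqrt{\frac8\pi}\sum_{j\ge1}\kappa_je^{-2x^2/j^2}.
\end{aligned}
\end{equation}
The limit is continuous in $x$, so \eqref{eq:main} follows for $x>0$. Letting $x\downarrow0$ gives the lower bound for $x=0$.

For the upper bound, put $\chi(u)=\min\{1,u/\delta\}$. This function dominates $1\{u>\delta\}$ and is at most a constant multiple of $\psi$. Fix $0<\varepsilon<1$ and $x>0$, and put $m=\lfloor(1-\varepsilon)n\rfloor$. On the event $M_m\le x\sqrt m$, apply Lemma~\ref{lem:uniform} to $W_m$ for the remaining $n-m\ge\varepsilon n$ steps. This gives
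\[
\E\chi(M_n)\le\Prob(M_m>x\sqrt m)
+C_\delta\left(\frac{Q(M_m\le x\sqrt m)}{\sqrt{\varepsilon n}}+\frac1{\varepsilon n}\right).
\]
By \eqref{eq:positive-x} and the weak convergence above,
\[
\limsup_{n\to\infty}\sqrt n\,\E\chi(M_n)
\le\sqrt{\frac8\pi}\frac{\kappa(W)}{\sqrt{1-\varepsilon}}+\frac{C_\delta\,\nu([0,x])}{\sqrt\varepsilon}.
\]
Let $x\downarrow0$ and then $\varepsilon\downarrow0$. We obtain
\begin{equation}\label{eq:truncated}
\limsup_{n\to\infty}\sqrt n\,\E\min\{1,M_n/\delta\}\le\sqrt{\frac8\pi}\,\kappa(W),
\end{equation}
which completes \eqref{eq:main}. When $d=1$, we have $\kappa_1=\I(W)$, giving \eqref{eq:main-one}.
\end{proof}

\section{Counting Hadamard measurements}\label{sec:hadamard}

To pass from entropy to decoding, we show that almost all surviving coefficients are nearly impossible to guess, and that almost all other coefficients can be guessed with error at most $N^{-2}$. The second step follows the usual two-stage analysis of polar codes, as in \cite{GX,GV}. Majority voting makes it independent of the alphabet.

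\begin{lemma}\label{lem:error}
Every discrete pair satisfies $\err(W)\le\I(W)$ and
\[
\err(W^-)\le2\err(W),\qquad\err(W^+)\le\err(W),\qquad\err(W^{++})\le3\err(W)^2.
\]
\end{lemma}

\begin{proof}
Every law $q$ satisfies $1-\|q\|_\infty\le-\log_2\|q\|_\infty\le H(q)$, which gives the first claim. For $W^-$, guess both summands, and for $W^+$, guess $X_2$ from $Y_2$. The pair $W^{++}$ is built from four independent copies of $W$. Given its side information, each of $X_1,\ldots,X_4$ determines the variable to be guessed. Three of the copies thus give three guesses with independent error events, and the majority is correct unless at least two are wrong.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hadamard}]
Take $\sigma=1$, and let $W$ be $X$ without side information. We have
\[
\mathsf H_N=\begin{pmatrix}1&0\\1&-2\end{pmatrix}^{\otimes n}K^{\otimes n},
\]
and the first factor is lower triangular and invertible over $\R$. Hence the first $i$ Hadamard coefficients determine $U_1,\ldots,U_i$ and are determined by them. The best error probability in guessing the $i$th coefficient from the true preceding ones is therefore that of the pair \eqref{eq:matrix}. A successive decoder succeeds exactly when all its guesses from the true preceding values are correct. Considering a single guess for the lower bound and using the union bound for the upper bound, we get
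\begin{equation}\label{eq:sandwich}
\Prob(\err(W_n)>\eta)\le\frac{m_N(\eta)}N\le\frac{m_N(1/N)}N\le\Prob(\err(W_n)>N^{-2})
\end{equation}
whenever $N\ge1/\eta$.

By Lemma~\ref{lem:integer}, $Q$-almost every path has $M_n\to\infty$ and $M_{n+1}/M_n\to1$, so that $\Delta_n/M_n\to0$. Lemma~\ref{lem:atom} then gives $\err(W_n)\to1$ on these paths. In particular, $Q(\err(W_n)\le\eta)\to0$. For $x>0$,
\[
\sqrt n\,\Prob(\err(W_n)>\eta)\ge\sqrt n\,\Prob(M_n>x\sqrt n)-\frac{Q(\err(W_n)\le\eta)}x.
\]
Use \eqref{eq:positive-x} and let $x\downarrow0$. The left side of \eqref{eq:sandwich} is thus at least $(\sqrt{8/\pi}\,\kappa(W)-o(1))/\sqrt n$.

For the right side, put $\delta=2^{-100}$, $k=\lfloor\sqrt n\rfloor$ and $m=n-2k$. By the maximal inequality applied conditionally on $\mathcal F_m$, the probability that $M_t>\delta$ for some $t\ge m$ is at most $\E\min\{1,M_m/\delta\}$. Outside this event, $\ell_t=-\log_2\err(W_t)\ge100$ for all $t\ge m$. Divide the last $2k$ steps into $k$ consecutive blocks of two. By Lemma~\ref{lem:error}, each block gives $\ell_{t+2}\ge\ell_t-2\ge0.98\,\ell_t$, and a block $++$ gives $\ell_{t+2}\ge2\ell_t-2\ge2\cdot0.98\,\ell_t$. By Hoeffding's inequality, at least $k/8$ blocks are $++$ except with probability $e^{-k/32}$. On the remaining paths,
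\[
\ell_n\ge(0.98\cdot2^{1/8})^k\ge1.06^k\ge2n
\]
for large $n$. Therefore $\Prob(\err(W_n)>N^{-2})\le\E\min\{1,M_m/\delta\}+e^{-k/32}$. Since $m\sim n$, inequality \eqref{eq:truncated} gives the matching upper bound. For integer-valued $X$, we have $\kappa(W)=H(X)$.
\end{proof}

\section{Discussion}

Both ends of the range $\I(W)/d\le\kappa(W)\le\I(W)$ occur for finite $d$. The upper end is attained when only one coordinate carries information. For the lower end, let the coordinates be $d$ independent copies of a one-dimensional pair $V$. Then $\I(W_n)=d\,\I(V_n)$ on every path, so $\kappa(W)=\I(V)=\I(W)/d$. For example, a source uniform on $\{0,1,2,3\}$ needs asymptotically twice as many measurements as one uniform on $\{0,1,\sqrt2,1+\sqrt2\}$, although their entropies agree. The hypotheses on the group cannot be dropped. A uniform law on a nontrivial finite subgroup of a discrete group, or on a proper open subgroup of a compact group, has positive information that is constant along every path.

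Corollary~\ref{cor:hadamard} also measures the price of the polar construction. For fair binary samples, the coin-weighing matrices of Cantor and Mills recover the input from $(2+o(1))N/\log_2N$ integer measurements \cite{CM}. Hadamard measurements with successive decoding need more by a factor asymptotic to $\sqrt{(2/\pi)\log_2N}$. Our converse does not apply to other decoders, and we do not know how much of this factor an efficient decoder for Hadamard measurements can recover. Two further problems are the next term in \eqref{eq:main-one} and the corresponding rate for real sources having both discrete and continuous parts.

\appendix

\section{The conditioned walk}\label{app:walk}

\begin{proof}[Proof of Lemma~\ref{lem:walk}]
The process $1/T_n$ is a nonnegative $R_a$-supermartingale, so it converges almost everywhere. Since $|T_{n+1}-T_n|=1$, its limit is zero. Hoeffding's inequality gives
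\[
R_a\bigl(S_n>\sqrt{8n\ln n}\bigr)\le(n+a)\,n^{-4}.
\]
By the Borel--Cantelli lemma, $T_n^2=O(n\ln n)$ almost everywhere. Thus $\sum_nT_n^{-2}$ diverges.

Put $\beta_n(k)=\Prob(S_n=k)$. By the reflection principle, the chain $T$ moves from $z$ to $y$ in $n$ steps with probability
\[
\frac yz\bigl(\beta_n(y-z)-\beta_n(y+z)\bigr).
\]
Fix $z$, and let $y=r\sqrt n$ have the parity of $n+z$, with $r$ in a compact subset of $(0,\infty)$. The identity $\beta_n(k+2)/\beta_n(k)=(n-k)/(n+k+2)$ gives
\[
\frac{\beta_n(y+z)}{\beta_n(y-z)}=1-(1+o(1))\frac{2zy}n.
\]
Stirling's formula gives $\beta_n(y-z)\sim\sqrt{2/(\pi n)}\,e^{-r^2/2}$. The transition probability is therefore
\[
(1+o(1))\,\frac2{\sqrt n}\sqrt{\frac2\pi}\,r^2e^{-r^2/2},
\]
uniformly on the compact set. The admissible values of $r$ have spacing $2/\sqrt n$, and the limiting density has integral one. So $T_n/\sqrt n$ converges in distribution to $\Gamma$ from every starting point. The Markov property gives the assertion for measures whose density with respect to $R_a$ depends on finitely many coordinates. The general case follows by approximating the density in $L^1(R_a)$.
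\end{proof}

\end{document}
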